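\documentclass[aps,pre,reprint]{revtex4-2}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Mode-Locking without a Threshold in Circle Maps with Quenched Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quenched disorder has been found to suppress quasiperiodicity in large monotone circle maps, provided that every position increment exceeds the correlation length of the disorder. For Gaussian-smoothed disorder we prove this effect and show that the proviso is unnecessary. For every nonzero amplitude, including the critical one, and every offset off the two depinning lines, the probability of quasiperiodic dynamics is exponentially small in the system size. Almost surely, the offsets that are quasiperiodic for arbitrarily large sizes form a set of Hausdorff dimension zero.
\end{abstract}

\maketitle

Monotone circle maps describe the phase of a driven oscillator \cite{pikovsky} and the feedback of a system with time-varying delay, where their dynamics decides which type of chaos can occur \cite{otto,laminar}.
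In the Arnold family, mode-locking and quasiperiodicity both occupy parameter sets of positive measure \cite{arnold,herman}.
Only on the critical line does the quasiperiodic set shrink to a fractal of measure zero \cite{jensen,swiatek}.
Noise changes this picture.
If a new map is drawn independently at each iteration, nearby orbits converge exponentially unless the maps share an invariant measure \cite{furstenberg,kleptsyn,malicet}, and much is known about the statistics and the global structure of such compositions \cite{gelfert,barrientos,he}.
Less is known when the randomness is frozen in space.
M\"uller-Bender, Kastner, and Radons \cite{mkr} introduced a disordered circle map of perimeter $L$.
They found numerically that quasiperiodic realizations become exponentially rare with growing $L$ if the minimal increment $\tau_{\min}$ exceeds the correlation length $l$.
Their explanation treats successive increments as independent, assumes that the attractor is a cycle, and uses a Gaussian approximation.
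For $\tau_{\min}<l$ they read their data as indicating that both types of dynamics keep a positive measure, and such a threshold is also part of the later theory of random delays \cite{mv}.
They further asked about the fractal dimension of the parameters that remain quasiperiodic.
In this Letter, we prove the exponential decay for their model and show that it holds for arbitrarily small $\tau_{\min}>0$.
We also show that the remaining set has dimension zero.

The model of Ref.~\cite{mkr} is
\begin{equation}
x_{n+1}=R_\omega(x_n)=x_n+\tau_0+AA_s\,G_\varsigma\ast\chi_\omega(x_n).
\label{eq:map}
\end{equation}
Here $G_\varsigma$ is the Gaussian of variance $\varsigma^2$, $A_s=\sqrt{2\pi\varsigma^2}/2$, and $\chi_\omega(x)=S_i$ on $[i-1,i)$.
The symbols $S_1,\dots,S_L$ are independent and identically distributed, and they are repeated periodically.
Reference~\cite{mkr} takes $\varsigma=0.2$ and equiprobable $S_i=\pm1$.
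We allow any $\varsigma>0$ and any distribution on $[-1,1]$ whose support contains $\pm1$.
After a redefinition of $\tau_0$ and $A$, this covers every bounded nonconstant distribution.
The increments lie between $\tau_{\min}=\tau_0-AA_s$ and $\tau_{\max}=\tau_0+AA_s$, and the map is invertible for $0<A\le1$.
Its rotation number and Lyapunov exponent are
\begin{equation}
\rho_\omega=\lim_{N\to\infty}\frac{x_N-x_0}{NL},\quad
\lambda_\omega=\limsup_{N\to\infty}\frac{\ln (R_\omega^N)'(x_0)}{N}.
\end{equation}
The dynamics modulo $L$ is quasiperiodic if $\rho_\omega$ is irrational.
We write $Q_L(A)$ for the set of offsets $\tau_0$ at which this happens.

To state the results, let $\mathcal K$ be any compact subset of
\begin{equation}
\mathcal P=\{(\tau_0,A):\ 0<A\le1,\ |\tau_0|\ne AA_s\}.
\end{equation}
We prove that there are constants $C,c>0$, depending on $\mathcal K$, $\varsigma$, and the symbol distribution, with the following properties.

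(i) \emph{For all parameters in $\mathcal K$ and all $L$,}
\begin{equation}
P(\rho_\omega\text{ is irrational})\le Ce^{-cL}.
\label{eq:main}
\end{equation}

(ii) \emph{If $|\tau_0|>AA_s$ on $\mathcal K$, there are also constants $\lambda_*>0$ and $p_*$ such that the following holds for each parameter in $\mathcal K$ and each $x_0$. With probability at least $1-Ce^{-cL}$, the orbit of $x_0$ converges to a cycle that closes after at most $p_*$ turns, and $\lambda_\omega\le-\lambda_*$. In the infinite system, $\lambda_\omega\le-\lambda_*$ almost surely.}

(iii) \emph{With probability at least $1-Ce^{-cL}$, simultaneously for all $A$, the offsets $\tau_0\in Q_L(A)$ with $(\tau_0,A)\in\mathcal K$ are covered by $CL$ intervals of length $e^{-cL}$. If the system of size $L$ is built from the first $L$ symbols of one infinite sequence, then almost surely}
\begin{equation}
\dim_H\{\tau_0:\ \tau_0\in Q_L(A)\text{ for infinitely many }L\}=0
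\label{eq:dim}
\end{equation}
\emph{for all $0<A\le1$.}

The correlation length appears nowhere, and no resonant parameters are excluded.
The exponential order of Eq.~\eqref{eq:main} is optimal for equiprobable symbols $\pm1$.
Indeed, the realization $S_i\equiv1$ has probability $2^{-L}$ and is quasiperiodic whenever $\tau_{\max}$ is irrational.

The pinned region $|\tau_0|<AA_s$ is simple.
A sufficiently long run of symbols near $1$ produces a positive increment, and a run near $-1$ a negative one, for all parameters in a compact part of this region.
Both runs occur with probability at least $1-Ce^{-cL}$, and then there is a fixed point and $\rho_\omega=0$.
The reflection $x\to-x$, $S_i\to-S_i$ exchanges the other two regions.
We therefore assume $t\equiv\tau_{\min}>0$ on $\mathcal K$.
The constants $C,c$ may change from line to line.

The argument begins in the infinite system.
We construct maps, called holonomies, that carry orbits from one realization to another, and show that they admit no continuous invariant family of measures.
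This forces contraction, from which we then obtain cycles of the finite system.
The route from such an obstruction to a nonzero exponent is due to Refs.~\cite{ledrappier,bgv,av}, and the passage to exponential bounds follows the theory of mostly contracting systems \cite{dolgopyat}.
The work specific to our problem lies in constructing the holonomies up to $A=1$, finding an obstruction at every parameter, and closing the orbits.

We first need bounds on the map.
Let $\omega=(S_i)_{i\in\mathbb Z}$ range over the compact space of sequences with entries in the support of the distribution.
With $\kappa=1/(2\varsigma^2)$, differentiation of Eq.~\eqref{eq:map} gives
\begin{equation}
R'(x)=\int_0^\infty\! 2\kappa re^{-\kappa r^2}
\Big[1+A\frac{\chi(x+r)-\chi(x-r)}{2}\Big]dr .
\label{eq:slope}
\end{equation}
Thus $0\le R'\le2$.
The second derivative is also uniformly bounded.
If two signals agree on $(x-r,x+r)$, then
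\begin{equation}
|R_\omega(x)-R_{\omega'}(x)|+|R'_\omega(x)-R'_{\omega'}(x)|\le Ce^{-\kappa r^2}.
\label{eq:local}
\end{equation}
For $A=1$ the slope can be arbitrarily small, and we use the following substitute for a lower bound.
Let $\eta=\min(t,1)/4$, let $J$ be an interval with an endpoint $y$, and let $D=R^n(y)-y+1$.
Then
\begin{equation}
|R^n(J)|\ge c^n e^{-3\kappa D^2/4}\min(|J|,\eta)^9 .
\label{eq:inverse}
\end{equation}
What matters is that $3\kappa/4$ is smaller than the rate $\kappa$ in Eq.~\eqref{eq:local}.

To prove Eq.~\eqref{eq:inverse}, call an integer $i$ a down step if $S_i\ge0>S_{i+1}$ and an up step if $S_i<0\le S_{i+1}$.
Let $d_\downarrow$ and $d_\uparrow$ be the distances from $x$ to the nearest step of each kind.
The bracket in Eq.~\eqref{eq:slope} is at least $1/2$ for $r<d_\downarrow$ and for $d_\uparrow<r<d_\uparrow+1$.
Hence
\begin{equation}
R'(x)\ge c\min(d_\downarrow,1)^2,\qquad R'(x)\ge ce^{-\kappa d_\uparrow^2}.
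\label{eq:steps}
\end{equation}
The first bound implies $|R(J)|\ge c|J|^3$ for $|J|\le1$.
Suppose that $J_j=R^j(J)$ has length at most $\eta$ for all $j\le n$.
Call a time $j<n$ slow if $J_j$ is closer than $\eta$ to a down step.
At other times $|J_{j+1}|\ge c|J_j|$.
Since $4\eta\le t$, each down step causes at most one slow time.
We use the cubic bound at the first and the last slow time.
At any other slow time, $J_j$ lies between two consecutive up steps, a distance $\ell$ apart, and $R'\ge ce^{-\kappa\ell^2/4}$ on $J_j$.
These gaps are disjoint and lie between the first and the last down step, so $\sum\ell^2\le D^2$.
Altogether $|J_n|\ge c^n(e^{-\kappa D^2/4}|J|^3)^3$, as claimed.
If some $|J_j|$ exceeds $\eta$, we shrink $J$ toward $y$ until $\max_j|J_j|=\eta$ and start the estimate at a maximizing time.

We call $\alpha=(S_i)_{i\le0}$ the past and $\beta=(S_i)_{i\ge1}$ the future of $\omega=\alpha\beta$.
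For realizations with the same past or the same future, respectively, the holonomies are
\begin{equation}
h^-_{\omega\omega'}=\lim_{n\to\infty}R_{\omega'}^{n}R_\omega^{-n},\qquad
h^+_{\omega\omega'}=\lim_{n\to\infty}R_{\omega'}^{-n}R_\omega^{n}.
\label{eq:holonomy}
\end{equation}
Denote the approximants by $H_n^\pm$.
For $x\le0$, Eq.~\eqref{eq:local} bounds $|H^-_{n+1}(x)-H^-_n(x)|$ by $C2^ne^{-\kappa(|x|+nt)^2}$.
The first limit therefore exists, and
\begin{equation}
|H_n^-(x)-x|\le Ce^{-\kappa x^2}\qquad(x\le0,\ n\ge0).
\label{eq:causal}
\end{equation}
For the second limit let $x_n=R_\omega^n(x)$ with $x$ large, and assume inductively that $|H_n^+(x)-x|\le1$.
The map $R_{\omega'}^{n+1}$ sends the interval $J$ between $H_n^+(x)$ and $H^+_{n+1}(x)$ to an interval of length at most $Ce^{-\kappa x_n^2}$.
Equation~\eqref{eq:inverse} applies with $D\le x_n$ and gives $\min(|J|,\eta)\le C^{n+1}e^{-\kappa x_n^2/36}$.
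Because $x_n\ge x+nt$, these bounds sum to less than $\eta$ for large $x$.
This closes the induction and yields
\begin{equation}
|h^+_{\omega\omega'}(x)-x|\le Ce^{-cx^2}\qquad(x\text{ large}).
\label{eq:hplus}
\end{equation}
A bounded number of iterations extends both limits to any bounded set of $x$, uniformly in the realizations and on $\mathcal K$.
The holonomies are thus continuous in all arguments.
They satisfy $h^\pm_{\omega'\omega''}h^\pm_{\omega\omega'}=h^\pm_{\omega\omega''}$, so they are homeomorphisms, and they conjugate $R_\omega$ to $R_{\omega'}$.

We now compute the holonomy around a loop of four realizations, labeled $0$ to $3$.
Let $m$ be a large integer.
Realization $0$ has $\chi\equiv-1$.
We switch $\chi$ to $1$ on $x<-m$ in realization $1$, on $x\ge m$ in realization $2$, and on both half-lines in realization $3$.
The four increments are $t$, $t+u$, $t+v$, and $t+u+v$, where
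\begin{equation}
u(x)=A\int_{m+x}^\infty e^{-\kappa r^2}dr,\qquad v(x)=u(-x).
\end{equation}
The loop $W_m=h^+_{10}h^-_{31}h^+_{23}h^-_{02}$ commutes with $R_0$ and hence acts on the circle $\mathbb R/t\mathbb Z$.
We claim that, uniformly in $x$,
\begin{equation}
W_m(x)=x+\frac{A^2e^{-2\kappa m^2}}{2\kappa m}
\Big[\theta(x)+\frac{\theta'(x)}{4\kappa m}+O(m^{-2})\Big],
\label{eq:loop}
\end{equation}
where $\theta(x)=\sum_{k\in\mathbb Z}e^{-2\kappa(x+kt)^2}$.

Take an orbit $(x_k)$ of $R_3$, and set $y_k=h^+_{32}(x_k)$, $z_k=h^-_{31}(x_k)$, and $w_k=y_k+z_k-x_k-kt$.
The difference $d_k=y_k-x_k$ vanishes for $k\to\infty$, and $\tilde d_k=x_k-z_k$ vanishes for $k\to-\infty$.
Therefore $w_{-\infty}=h^-_{20}(y_0)$ and $w_\infty=h^+_{10}(z_0)=W_m(w_{-\infty})$.
Summing the increments of $w_k$ gives the exact formula
\begin{equation}
w_\infty-w_{-\infty}=\sum_{k\in\mathbb Z}[v(y_k)-v(x_k)+u(z_k)-u(x_k)].
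\label{eq:exact}
\end{equation}
With derivatives taken at intermediate points, we have $(1+v')d_k=d_{k+1}+u(x_k)$ and $\tilde d_{k+1}=(1+u')\tilde d_k+v(x_k)$.
Since $0\le v'\le1$ and $-1\le u'\le0$,
\begin{equation}
0\le d_k\le\sum_{j\ge k}u(x_j),\qquad
0\le\tilde d_k\le\sum_{j<k}v(x_j).
\end{equation}
Let $x_0\in[-1,t+1]$.
Then $d_0$, $\tilde d_0$, and $w_{-\infty}-x_0$ are $O(e^{-cm^2})$, so $w_{-\infty}$ covers a full period.
The $k$th term of Eq.~\eqref{eq:exact} is nonnegative.
It is at most $d_k+u(z_k)$ for $kt>m/2$, and at most $\tilde d_k+v(y_k)$ for $kt<-m/2$.
All three orbits advance by at least $t$ per step, so these terms add up to at most $e^{-9\kappa m^2/4+O(m)}$, which is negligible in Eq.~\eqref{eq:loop}.

In the remaining range $|k|t\le m/2$, the functions $u,v,u',v'$ are $O(e^{-cm^2})$ and have logarithmic derivatives $O(m)$.
Their arguments can therefore be replaced by $\xi_k=x_0+kt$ with relative error $O(e^{-cm^2})$.
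One step to the right reduces $u$, and one step to the left reduces $v$, by a factor $e^{-cm}$ or smaller.
It follows that $d_k=u(\xi_k)[1+O(e^{-cm})]$ and $\tilde d_k=O(e^{-cm})v(\xi_k)$.
Since $|u'|v\le Cv'u$ in this range, the $k$th term equals, up to a relative error $O(e^{-cm})$,
\begin{equation}
v'(\xi_k)u(\xi_k)=
\frac{A^2e^{-2\kappa(m^2+\xi_k^2)}}{2\kappa(m+\xi_k)}[1+O(m^{-2})].
\end{equation}
Expanding $1/(m+\xi_k)$ and summing over $k$ proves Eq.~\eqref{eq:loop}.

It follows that \emph{no probability measure $\mu_0$ on $\mathbb R/t\mathbb Z$ is invariant under all $W_m$}.
Otherwise, the two orders in Eq.~\eqref{eq:loop} would give $\int f'\theta\,d\mu_0=\int f'\theta'\,d\mu_0=0$ for every smooth periodic $f$.
The first condition forces $d\mu_0\propto dx/\theta$.
The second, with $f=\theta$, then forces $\theta$ to be constant.
But all Fourier coefficients of $\theta$ are positive, however small $t$ is.
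This is why there is no threshold.

We next turn this obstruction into contraction.
For $0<\epsilon<1$ let $\phi_\epsilon(x)=\ln[R'_\omega(x)+\epsilon]$.
For an orbit started at a nonrandom point $x_0\le0$ and an integer $M$, define the block sums
\begin{equation}
X_k=\sum_{j:\ kM\le x_j<(k+1)M}\phi_\epsilon(x_j),\qquad k\ge0.
\end{equation}
Let $\Gamma_M$ be the supremum of the conditional mean $E[X_0|\alpha]$ over all pasts, all $x_0\le0$, and all parameters in $\mathcal K$.
We claim that
\begin{equation}
\limsup_{M\to\infty}\Gamma_M/M<0\quad\text{for some }\epsilon>0.
\label{eq:gamma}
\end{equation}

The proof uses Malicet's invariance principle, Theorem F of Ref.~\cite{malicet}.
Let $(\beta,x)\mapsto(T\beta,f_\beta(x))$ be a measurable skew product of circle homeomorphisms over a standard Borel probability space, with an invariant probability measure $d\nu_\beta(x)\,dP(\beta)$.
The principle states that either the nonpositive quantity
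\begin{equation}
\lambda_{\rm con}=\limsup_{y\to x}\limsup_{n\to\infty}
\frac1n\ln\operatorname{dist}(f_\beta^n x,f_\beta^n y)
\end{equation}
has a negative mean, or $f_\beta\nu_\beta=\nu_{T\beta}$ almost surely.
Here and below, maps act on measures by push-forward.

The two-sided orbits $\mathcal O$ of $R_\omega$ form a circle.
As a coordinate we use $x/R_\omega(0)$, where $x$ is the point of $\mathcal O$ in $[0,R_\omega(0))$.
Let $T$ be the left shift of the symbols.
On the compact space of pairs $(\omega,\mathcal O)$ define
\begin{align}
F(\omega,\mathcal O)&=(T\omega,\mathcal O-1),\\
\Phi_\epsilon(\omega,\mathcal O)&=\sum_{x\in\mathcal O}\max(0,1-|x|)\,\phi_\epsilon(x).
\end{align}
Both are continuous, also in the parameters, and $\sum_{i=0}^{M-1}\Phi_\epsilon\circ F^i=X_0+O(1+|\ln\epsilon|)$.

Suppose that Eq.~\eqref{eq:gamma} fails.
Then there is a sequence of pasts, starting points, and parameters, with $\epsilon\to0$ and $|\ln\epsilon|/M\to0$, along which $\liminf E[X_0|\alpha]/M\ge0$.
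Consider the law of $F^i(\omega,\mathcal O)$, where $\mathcal O$ is the orbit of $x_0$, the future is random, and $i$ is uniform in $\{0,\dots,M-1\}$.
Along a subsequence the parameters converge, and these laws converge weakly to an $F$-invariant measure $\mu$ whose $\omega$-marginal is the product measure $P$.
Monotonicity in $\epsilon$ gives $\int\Phi_\epsilon\,d\mu\ge0$ for all $\epsilon>0$.
By monotone convergence, $\Phi_0$ is integrable and $\int\Phi_0\,d\mu\ge0$.

The measure $\mu$ is also invariant under resampling, the operation that draws a new future and transports $\mathcal O$ by $h^-$.
To see this, note that redrawing the symbols to the right of $i$ and restarting from $x_0$ preserves the law at shift $i$ exactly.
It transports the orbit by $H_n^-$ with $n\ge i/\tau_{\max}-1$, and $H_n^-$ converges uniformly to the continuous map $h^-$.

Let $Z$ be the set where the upper limits of the backward time averages of all $\Phi_\epsilon$, $\epsilon>0$, are nonnegative.
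It is invariant under $F$, and under resampling by Eqs.~\eqref{eq:local} and \eqref{eq:causal}.
By the ergodic theorem and monotone convergence, $Z$ agrees almost everywhere with the set where the forward average of $\Phi_0$ is nonnegative.
Thus $\mu(Z)>0$, and we replace $\mu$ by its normalized restriction to $Z$.
This preserves both invariances, and it preserves the marginal because $P$ is ergodic.
The ergodic theorem for $\Phi_0$ now gives, along $\mu$-almost every orbit,
\begin{equation}
\ln R'(x_n)=o(n),\qquad
\liminf_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\ln R'(x_j)\ge0.
\label{eq:neutral}
\end{equation}
No other orbit $(y_n)$ can approach such an orbit exponentially fast.
If it did, the first relation would give $|y_{n+1}-x_{n+1}|=R'(x_n)[1+o(1)]|y_n-x_n|$, contradicting the second.

Let $\hat\beta$ be the realization with future $\beta$ and all past symbols equal to $-1$.
Transporting orbits by $h^+_{\omega\hat\beta}$ turns $F$ into a skew product whose circle maps $f_\beta$ depend only on the future.
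Let $\tilde\mu_\omega$ be the transported conditional measures of $\mu$, and let $\nu_\beta=E[\tilde\mu_\omega|\beta]$.
Then $d\nu_\beta\,dP(\beta)$ is invariant.
Suppose that the images of two orbits under $f_\beta^n$ are exponentially close in $n$.
These images are orbits of $\widehat{T^n\beta}$, compared near the origin.
Following them to position $\sqrt n$ costs a factor $2^{O(\sqrt n)}$, and there $h^+$ is within $Ce^{-cn}$ of the identity by Eq.~\eqref{eq:hplus}.
The original orbits are then exponentially close near $n+\sqrt n$ for all large $n$, which we have just excluded.
Hence $\lambda_{\rm con}=0$ almost everywhere, and the invariance principle gives $f_\beta\nu_\beta=\nu_{T\beta}$.
Iterating this relation and using $f_\beta\tilde\mu_\omega=\tilde\mu_{T\omega}$, we find $\nu_\beta=E[\tilde\mu_\omega|S_i,\,i>-n]$ for every $n$.
Martingale convergence yields $\tilde\mu_\omega=\nu_\beta$.

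The conditional measures of $\mu$ therefore satisfy
\begin{equation}
\mu_{\alpha\beta'}=h^-\mu_{\alpha\beta},\qquad
\mu_{\alpha'\beta'}=h^+\mu_{\alpha\beta'}
\label{eq:su}
\end{equation}
for almost all $\alpha,\alpha',\beta,\beta'$.
The first relation follows from resampling invariance and the composition rule, and the second from $\tilde\mu_\omega=\nu_\beta$.
Fix a typical pair $\alpha,\beta$.
Then $h^+h^-\mu_{\alpha\beta}$ is a version of $\mu_{\alpha'\beta'}$ that is continuous in $\alpha'\beta'$.
Since $P$ has full support, this version satisfies Eq.~\eqref{eq:su} for all realizations, including the four of the loop.
Its value at realization $0$ is invariant under every $W_m$.
This is impossible, and Eq.~\eqref{eq:gamma} is proved.

We fix such an $\epsilon$ and derive a probability bound.
By Eqs.~\eqref{eq:local} and \eqref{eq:causal}, a change of the symbols to the right of $(k+1)M$ changes a term of $X_k$ at distance $r$ from that point by at most $Ce^{-\kappa r^2}$.
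It moves only boundedly many points across the ends of the block.
So $X_k$ changes by at most a constant $C_1$ that is independent of $M$.
Choose $M$ with $\Gamma_M\le-C_1-2$ and put
\begin{equation}
Y_k=E[X_k|S_i,\,i\le(k+1)M]+C_1+1\ge X_k+1.
\end{equation}
The $Y_k$ are bounded, and their mean given $S_i$, $i\le kM$, is at most $-1$.
For a small $s>0$ the conditional mean of $e^{sY_k}$ is therefore at most one.
Successive conditioning gives $E\,e^{s\sum_k(X_k+1)}\le1$ for any consecutive blocks.
A block contains at most $1/\gamma\equiv M/t+1$ orbit points, and incomplete blocks contribute a bounded amount.
Markov's inequality and a sum over the first and last block show that
\begin{equation}
\sum_{i=j}^{k-1}\phi_\epsilon(x_i)\le B-\gamma(k-j)
\quad\text{for all }0\le j\le k\le N,
\label{eq:window}
\end{equation}
except with probability $CN^2e^{-sB}$.
Integer translations extend this to every $x_0$.
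Taking $B=\gamma N/2$ and using the Borel--Cantelli lemma proves the assertion on the infinite system, with $\lambda_*=\gamma/2$.

We now return to the circle, with $L$ large.
Choose $\delta$ with $1/\delta$ an integer and $2\delta\sup|R''|\le\epsilon$, so that
\begin{equation}
R'(y)\le e^{\phi_\epsilon(x)}\quad\text{for }|y-x|\le2\delta.
\label{eq:tube}
\end{equation}
Set $n=\lfloor L/(8\tau_{\max})\rfloor$, $N=2n$, and $B=\gamma n/3$.
In $N$ steps an orbit travels at most $L/4$.
Compare it with the orbit in an infinite system that has the same symbols on the $L$ cells centered at the starting point.
By Eq.~\eqref{eq:local}, the sums in Eq.~\eqref{eq:window} differ by at most $C^Ne^{-cL^2}$.
Hence, with probability at least $1-Ce^{-cL}$, Eq.~\eqref{eq:window} holds in the periodic system for all starting points in the grid $\mathcal G=x_0+\delta\mathbb Z$, which has $L/\delta$ points per period.
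On this event the rest of the proof of (ii) is deterministic.

The set $\mathcal Y=\bigcup_{j=0}^nR^j(\mathcal G)$ is finite modulo $L$, and we show that it has a trapping neighborhood.
For $y\in\mathcal Y$ let $y_i=R^i(y)$ and $\sigma_k=\sum_{i=0}^{k-1}\phi_\epsilon(y_i)$.
Equation~\eqref{eq:window} gives $\sigma_k\le B$ for $k\le n$ and $\sigma_n\le-2B$.
In the manner of Pliss \cite{pliss}, choose $k\in\{0,\dots,n\}$ that maximizes $\sigma_k$, and take $z\in\mathcal G$ within $\delta$ of $y_k$.
Induction with Eq.~\eqref{eq:tube} gives $|R^{j-k}(z)-y_j|\le\delta e^{\sigma_j-\sigma_k}\le\delta$ for $k\le j\le n$.
Since $\sigma_k\ge0$, the point $y'=R^{n-k}(z)\in\mathcal Y$ lies within $\delta e^{-2B}$ of $y_n$.
By the same induction, the images of the closed interval $I_y$ of radius $\delta e^{-B}$ about $y$ stay within $\delta$ of the $y_i$.
For large $L$ we obtain
\begin{equation}
R^n(I_y)\subset I_{y'},\qquad (R^n)'\le e^{-2B}\ \text{ on }I_y.
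\label{eq:trap}
\end{equation}
Choose the assignment $y\mapsto y'$ periodically and iterate it from $x_0\in\mathcal Y$.
It eventually repeats modulo $L$, so a power of the circle map contracts one of the intervals into itself.
The orbit of $x_0$ thus converges to a cycle $(x_j^*)$, and $\lambda_\omega\le-2B/n=-2\gamma/3$.

Let this cycle have minimal period $q$ and make $p$ turns.
To bound $p$, define the $q$-periodic sequence
\begin{equation}
b_j=\ln\max\Big\{\epsilon,\ \sup_{|x-x_j^*|\le\delta}R'(x)\Big\}.
\end{equation}
The cycle stays within $\delta$ of the orbit segments used above, so by Eq.~\eqref{eq:tube} the mean of $b_j$ is at most $-2\gamma/3$.
The periodic sequence $U_j=\max_{k\ge j}\sum_{i=j}^{k-1}b_i$ obeys $U_j=\max(0,b_j+U_{j+1})$.
Thus $U_j-U_{j+1}-b_j$ vanishes if $U_j>0$ and is at most $|\ln\epsilon|$ otherwise.
Summing over a period shows that $U_j=0$ for at least $2\gamma q/(3|\ln\epsilon|)$ indices.
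For each of them the $\delta$-neighborhood of $x_j^*$ shrinks to a point under iteration, so it contains no other point of the cycle.
There is room for at most $L/\delta$ such points.
Hence $q\le CL$ and $p\le q\tau_{\max}/L\le p_*$.
This proves (ii), and with it (i).

To obtain (iii), note that $\rho_\omega=p/q$ then takes one of at most $CL$ values.
Apply (ii) on a compact neighborhood of $\mathcal K$ in $\mathcal P$, at the points of a parameter grid of mesh $\Delta=e^{-cL/3}$, where $c$ is the constant in (ii).
The conclusion holds at all grid points, except with probability $C\Delta^{-2}e^{-cL}=Ce^{-cL/3}$.
The rotation number cannot decrease when the map is raised pointwise.
Along each row of constant amplitude it therefore changes between neighboring grid points at most $CL$ times.
Given $(\tau_0,A)\in\mathcal K$, take the row with amplitude in $(A-\Delta,A]$.
Passing to this row changes the map by at most $A_s\Delta$.
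So $\rho_\omega(\tau_0,A)$ lies between the values at two points of the row within $(A_s+1)\Delta$ of $\tau_0$, and it can be irrational only if these values differ.
This gives a cover by $CL$ intervals of length $\Delta$.

By the Borel--Cantelli lemma, such covers almost surely exist for all large $L$.
Those with $L\ge L_0$ together cover the part of the set in Eq.~\eqref{eq:dim} that lies in $\mathcal K$.
For every $d>0$, the sum $\sum_{L\ge L_0}CL\,e^{-cdL}$ tends to zero as $L_0\to\infty$, so this part has dimension zero.
Countably many $\mathcal K$ exhaust $\mathcal P$, and only two offsets are left out for each $A$.
This proves Eq.~\eqref{eq:dim}.
Exceptional parameter sets of dimension zero arise by a similar covering for random products of $SL(2,\mathbb R)$ matrices \cite{gk}.

We finally indicate why simulations suggest a threshold.
The calculation in this paragraph is formal and is not used above.
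For centered symbols, irrational $\tau_0>0$, and small $A$, an expansion about uniform motion gives $\lambda\simeq-\frac12\sum_{n\in\mathbb Z}\mathcal C(n\tau_0)$, where $\mathcal C$ is the spatially averaged covariance of $R'$.
Poisson summation turns this into
\begin{equation}
\lambda\simeq-\frac{4A^2A_s^2E[S_1^2]}{\tau_0}
\sum_{k\ge1}\sin^2\!\Big(\frac{\pi k}{\tau_0}\Big)e^{-(2\pi k\varsigma/\tau_0)^2}.
\end{equation}
This expression has deep minima in modulus near $\tau_0=1,1/2,\dots$, and it decays faster than any power as $\tau_0\to0$.
For $\varsigma=0.2$ and $\tau_0\approx0.4$ the leading exponential is already about $5\times10^{-5}$.
The size needed to see the suppression can thus be very large, which is consistent with the structures seen at $L=10^5$ in Ref.~\cite{mkr}.

In this Letter, we have shown that Gaussian-smoothed quenched disorder suppresses quasiperiodicity throughout the invertible range, with only the depinning lines $|\tau_0|=AA_s$ left untreated.
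In a large system, $O(L)$ Arnold tongues fill any compact part of $\mathcal P$ up to an exponentially small measure.
Applied to negative offsets, statement (ii) also shows that the dichotomic random delay of Ref.~\cite{mv} is dissipative whenever its amplitude and its minimal value are positive.
Our constants come from a compactness argument and are not explicit.
We have bounded $\lambda_\omega$ without addressing its convergence as $L\to\infty$, and we have not considered offsets that grow with $L$.
For other ensembles, short-ranged correlations alone are not enough: the time-one map of a flow $\dot x=V_\omega(x)$, with $V_\omega$ between two positive constants, has $(R^n)'(x_0)=V_\omega(x_n)/V_\omega(x_0)$ and hence a vanishing exponent.
An extension to other disorder therefore needs an obstruction such as Eq.~\eqref{eq:loop}.

\begin{thebibliography}{99}
\bibitem{pikovsky} A. Pikovsky, M. Rosenblum, and J. Kurths, \emph{Synchronization} (Cambridge University Press, Cambridge, 2001).
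\bibitem{otto} A. Otto, D. M\"uller, and G. Radons, Phys. Rev. Lett. \textbf{118}, 044104 (2017).
\bibitem{laminar} D. M\"uller, A. Otto, and G. Radons, Phys. Rev. Lett. \textbf{120}, 084102 (2018).
\bibitem{arnold} V. I. Arnold, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{25}, 21 (1961).
\bibitem{herman} M. R. Herman, in \emph{Geometry and Topology}, Lecture Notes in Mathematics Vol. 597 (Springer, Berlin, 1977), p. 271.
\bibitem{jensen} M. H. Jensen, P. Bak, and T. Bohr, Phys. Rev. Lett. \textbf{50}, 1637 (1983).
\bibitem{swiatek} G. \'Swiatek, Commun. Math. Phys. \textbf{119}, 109 (1988).
\bibitem{furstenberg} H. Furstenberg, Trans. Am. Math. Soc. \textbf{108}, 377 (1963).
\bibitem{kleptsyn} V. A. Kleptsyn and M. B. Nalskii, Funct. Anal. Appl. \textbf{38}, 267 (2004).
\bibitem{malicet} D. Malicet, Commun. Math. Phys. \textbf{356}, 1083 (2017); arXiv:1412.8618.
\bibitem{gelfert} K. Gelfert and G. Salcedo, arXiv:2311.11338.
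\bibitem{barrientos} P. G. Barrientos and D. Malicet, arXiv:2412.03729.
\bibitem{he} W. He, Y. Jiao, and D. Xu, arXiv:2610.13254.
\bibitem{mkr} D. M\"uller-Bender, J. L. Kastner, and G. Radons, \emph{Suppression of quasiperiodicity in circle maps with quenched disorder}, arXiv:2204.09392.
\bibitem{mv} D. M\"uller-Bender and R. Valani, \emph{Laminar chaos in systems with random and chaotically time-varying delay}, arXiv:2504.05944.
\bibitem{ledrappier} F. Ledrappier, in \emph{Lyapunov Exponents}, Lecture Notes in Mathematics Vol. 1186 (Springer, Berlin, 1986), p. 56.
\bibitem{bgv} C. Bonatti, X. G\'omez-Mont, and M. Viana, Ann. Inst. H. Poincar\'e C \textbf{20}, 579 (2003).
\bibitem{av} A. Avila and M. Viana, Invent. Math. \textbf{181}, 115 (2010).
\bibitem{dolgopyat} D. Dolgopyat, Commun. Math. Phys. \textbf{213}, 181 (2000).
\bibitem{pliss} V. A. Pliss, Differ. Uravn. \textbf{8}, 268 (1972).
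\bibitem{gk} A. Gorodetski and V. Kleptsyn, Adv. Math. \textbf{378}, 107522 (2021); arXiv:1809.00416.
\end{thebibliography}

\end{document}
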